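\documentclass[11pt,a4paper,headings=normal,numbers=noenddot,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\setkomafont{disposition}{\normalfont\bfseries}
\setkomafont{title}{\normalfont\Large}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainA}{Theorem}
\renewcommand{\themainA}{\Alph{mainA}}

\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\HP}{\mathbb HP}\newcommand{\CP}{\mathbb CP}
\newcommand{\Spin}{\mathrm{Spin}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\bDiff}{\widetilde{\mathrm{Diff}}}
\newcommand{\hAut}{\mathrm{hAut}}
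\newcommand{\Wh}{\mathrm{Wh}}\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Ahat}{\widehat A}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\hofib}{hofib}

\title{Quaternionic projective bundles, fibring over spheres, and the signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using smooth bundles whose fibres are homotopy quaternionic
projective spaces, we show that the signature is the only
rational obstruction to fibring an oriented bordism class of
dimension $n=4N\ge20$ over $S^k$ when $k\le n/2-2$.
This remains true up to $k=n/2$ if $n\not\equiv12\pmod{16}$,
and it is false for every $k>n/2$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

In this paper, we study the problem of Conner and Floyd of
deciding which bordism classes contain the total space of a
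smooth bundle over a given sphere. We solve its rational
oriented form for all spheres up to essentially half the
dimension of the class, which is the largest range in which
the signature can be the only obstruction.

\subsection*{Bundles over spheres as representatives in oriented bordism}

A class in $\Omega_n^{SO}$ \emph{fibres over} $S^k$, $k\ge1$, if it
is represented by the total space of a smooth bundle over $S^k$
with closed, possibly disconnected, fibre. These classes form
a subgroup. We denote its rationalization by
\[
\Fib_{n,k}\subset\Omega_n^{SO}\otimes\Q .
\]
The right-hand side vanishes unless $4$ divides $n$. The signature
of a bundle over a sphere is zero, by \cite{CHS57} for $k\ge2$
and by Novikov additivity for $k=1$. Thus
\begin{equation}\label{eq:inclusion}
\Fib_{n,k}\subset
\ker\bigl(\Omega_n^{SO}\otimes\Q\xrightarrow{\sig}\Q\bigr).
\end{equation}

The fibring problem was introduced by Conner and Floyd
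\cite{CF65}. Burdick and Neumann \cite{Bur66,Neu71} solved it in
oriented bordism for the circle, and by work of Kahn \cite{Kah84}
the inclusion \eqref{eq:inclusion} is an equality for $k\le4$.
The most recent progress we know of is due to Frenck and
Reinhold \cite[Appendix]{Fre25}. They pose the problem of
determining $\Fib_{n,k}$, give lower bounds for its dimension,
and prove equality in \eqref{eq:inclusion} for $k\le8$ and
sufficiently large $n$. Whether equality holds in large
dimensions is left open there for every $k\ge9$.

There are two standard sources of bundles over spheres.
The first consists of homogeneous bundles, such as
projectivizations of vector bundles. The second is surgery theory,
used by Krannich, Kupers and Randal-Williams \cite{KKRW21} for
the fibre $\HP^2$ and by Frenck \cite{Fre25} for general fibres.
The bundles obtained there are fibre homotopy trivial. As a
result, all their Pontryagin numbers involving only the classes
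$p_i$ with $4i<k$ vanish.

A related construction appears in the recent work of Li \cite{Li26} on String
bordism. Li parametrizes the tangent bundles of surgically
constructed Cayley plane bundles over $S^8$, reads off their
characteristic numbers as linear functionals of the parameters,
and uses one such bundle to reach the classes missed by
homogeneous bundles. In passing to positive scalar curvature,
Li works at the fixed rank of the vertical tangent bundle, so that
the Euler class is retained. Similar features appear below for
quaternionic projective spaces of all dimensions.

\subsection*{Main results}

\begin{mainA}\label{thm:A}
Let $n\ge20$ be divisible by $4$. The equality
\[
\Fib_{n,k}=\ker\bigl(\Omega_n^{SO}\otimes\Q\xrightarrow{\sig}\Q\bigr)
\]
holds for $1\le k\le n/2-2$. If $n\not\equiv12\pmod{16}$, it holds
for $1\le k\le n/2$. It fails for every $k>n/2$.
\end{mainA}

In the range of the equality, a closed oriented manifold
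therefore has a positive multiple which is bordant to a bundle
over $S^k$ if and only if its signature vanishes. By
Lemma~\ref{lem:base}, that multiple then also fibres over every
closed connected oriented manifold of dimension less than $k$.

For $n\ge20$, the only cases in which we do not decide whether
\eqref{eq:inclusion} is an equality are $k=n/2-1$ and $k=n/2$
with $n\equiv12\pmod{16}$. We do not treat the integral problem,
and we do not compute $\Fib_{n,k}$ for $k>n/2$.

\medskip

The construction is compatible with the quaternionic projective
transfer used in \cite{KS93,Li26}. This gives the following
refinement.

\begin{corollary}\label{cor:psc}
Let $n\ge28$ be divisible by $4$, and let $1\le k\le n/2-8$.
A class in $\Omega_n^{\Spin}$ has a positive multiple represented
by a smooth bundle over $S^k$ with fibrewise positive scalar
curvature if and only if its signature and its $\Ahat$-genus vanish.
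\end{corollary}

\subsection*{Outline of the construction}

In Section~\ref{sec:block}, we construct block bundles whose fibres
are homotopy equivalent to $\HP^j$. We depart from the surgery
constructions in \cite{KKRW21,Fre25,Li26} by letting the fibre run
through many manifolds of this homotopy type, while giving the
bundle the fibre homotopy type of a \emph{nontrivial} homogeneous
bundle. A Pontryagin number of the total space is then computed
from the value and some first derivatives of the corresponding
polynomial at a point determined by the fibre. These points are
Zariski dense in a hypersurface.

In Section~\ref{sec:smooth}, we pass from block bundles to smooth
bundles. The Whitehead space of $\HP^\infty$ is rationally that of
a point. Together with a stability theorem of Goodwillie, Krannich
and Kupers \cite{GKK24}, this moves the obstruction into a disk,
where the relevant group was computed by Kupers and
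Randal-Williams \cite{KRW25}. No rational obstruction remains when
the base has smaller dimension than the fibre. When the two
dimensions agree, there is exactly one, namely the fixed-rank
relation $p_N=e^2$.

In Section~\ref{sec:numbers}, we determine the Pontryagin numbers
which vanish on all these bundles. Apart from the signature, at most
one survives, and it is detected by a homogeneous complex projective
bundle.

\section{Block bundles with homotopy projective fibres}\label{sec:block}

In this section, we first fix notation for characteristic numbers.
We then construct the fibres, and determine the characteristic
numbers of their block bundles over spheres.

\subsection{Characteristic numbers and change of base}

Give $p_i$ weight $i$, and let $x$ be a further variable of weight $1$.
Write $\Q[p]_N\subset\Q[x,p]_N$ for the spaces of homogeneous
polynomials of weight $N$ in $p_1,p_2,\ldots$ and in
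$x,p_1,p_2,\ldots$, respectively. By Thom's theorem, characteristic
numbers identify them with the duals of
\[
\Omega_{4N}^{SO}\otimes\Q
\qquad\text{and}\qquad
\Omega_{4N}^{SO}(K(\Z,4))\otimes\Q .
\]
The same is true for Spin bordism. The signature corresponds to the
Hirzebruch polynomial $L_N$. By \cite{BB18}, the coefficient $h_N$ of
$p_N$ in $L_N$ is positive, and the coefficient of $p_1p_{N-1}$ is
nonzero for $N\ge2$.

The following observation is well known; see \cite{Sto73} and
\cite[Appendix]{Fre25}.

\begin{lemma}\label{lem:base}
Let $E\to S^k$ be a smooth oriented bundle with closed fibre $F$,
and let $E\to Y$ be a map. If $B$ is a closed connected oriented
manifold of dimension $l<k$, then $E$ is bordant over $Y$ to the
total space of a smooth bundle over $B$. In particular,
$\Fib_{n,k}\subset\Fib_{n,l}$ for $1\le l\le k$.
\end{lemma}

\begin{proof}
Pull $E$ back along the map $B\times S^{k-l}\to S^k$ which collapses
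the complement of a disk. The resulting manifold fibres over $B$.
It is the fibre connected sum of $E$ and $B\times S^{k-l}\times F$,
hence bordant over $Y$ to their disjoint union. The second summand
maps to $Y$ through $F$, and bounds $B\times D^{k-l+1}\times F$.
\end{proof}

\subsection{Homotopy quaternionic projective spaces}

Let $j\ge2$, and let $M$ be a closed smooth manifold with a homotopy
equivalence to $\HP^j$. Denote by $x\in H^4(M;\Z)$ the pullback of the
standard generator, and orient $M$ by $\langle x^j,[M]\rangle=1$.
Its signature is
\[
\sigma=\begin{cases}1,& j\text{ even},\\ 0,& j\text{ odd}.\end{cases}
\]
Writing $p_i(M)=c_ix^i$, we call $c=(c_1,\ldots,c_j)$ the
\emph{Pontryagin vector} of $M$. It lies on the hypersurface
\[
Z=\{c\in\R^j: L_j(c)=\sigma\}.
\]
Since $h_j\ne0$, this hypersurface is the graph of a polynomial
function of $c_1,\ldots,c_{j-1}$. Let $Z_0\subset Z$ be the set of
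Pontryagin vectors of such manifolds $M$ with $c_1\ne0$.

\begin{lemma}\label{lem:dense}
A polynomial which vanishes on $Z_0$ vanishes on $Z$.
\end{lemma}

\begin{proof}
For $\xi\in\widetilde{KO}(\HP^j)$, write
$\log L(\xi)=\sum_{i=1}^js_ix^i$. The map $\xi\mapsto(s_1,\ldots,s_j)$
is additive, and is a rational isomorphism because all $h_i$ are
nonzero. The map $[\HP^j,G/O]\to\widetilde{KO}(\HP^j)$ has finite
cokernel. Hence there is an integer $D\ge1$ such that every
$s\in(D\Z)^j$ is realized by a degree one normal map whose source has
as stable tangent bundle the pullback of $T\HP^j\oplus\xi$. Eight times
its surgery obstruction is
\[
\Bigl\langle L(\HP^j)\Bigl(\exp\sum_is_ix^i-1\Bigr),[\HP^j]\Bigr\rangle
=s_j+R(s_1,\ldots,s_{j-1}),
\]
where $R$ is a rational polynomial without constant term.

Choose a positive multiple $D'$ of $D$ such that $R$ maps
$(D'\Z)^{j-1}$ into $D\Z$. For every point of $(D'\Z)^{j-1}$, the choice
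$s_j=-R(s_1,\ldots,s_{j-1})$ makes the obstruction vanish. Simply
connected surgery \cite{Wal99} then gives $M\simeq\HP^j$ with
$p(M)=p(\HP^j)p(\xi)$. The map
$(s_1,\ldots,s_{j-1})\mapsto(c_1,\ldots,c_{j-1})$ is a triangular
polynomial automorphism. The Pontryagin vectors obtained in this way
therefore project to a Zariski dense subset of $\R^{j-1}$, and this
remains so after removing the points with $c_1=0$.
\end{proof}

\subsection{Construction of the block families}

Fix $M\simeq\HP^j$ with Pontryagin vector $c$, and put $c_i=0$ for
$i>j$. Let
\[
2\le m\le j+1,\qquad N=j+m .
\]
We write $\bDiff$ for the block diffeomorphism group. An element of
$\pi_{4m}B\bDiff(M)$ is a pseudoisotopy class of diffeomorphisms
$\varphi$ of $M\times D^{4m-1}$ relative to the boundary. Extending
$\varphi$ by the identity to $M\times S^{4m-1}$, we obtain the total
space
\[
E_\varphi=(M\times D^{4m})\cup_\varphi(M\times D^{4m}).
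\]
This is a closed smooth $3$-connected manifold of dimension $4N$,
homotopy equivalent to the total space of a fibration over $S^{4m}$
with fibre $M$.

The Serre spectral sequence of this fibration collapses for degree
reasons. As $m\ge2$, the class $x$ extends uniquely to
$H^4(E_\varphi;\Z)$. If $t$ is the pullback of the generator of
$H^{4m}(S^{4m};\Z)$, then
\begin{equation}\label{eq:ring}
H^*(E_\varphi;\Q)=\Q[t,x]/(t^2,\;x^{j+1}-a\,t\,x^{j+1-m}),
\qquad\langle tx^j,[E_\varphi]\rangle=1,
\end{equation}
for a unique $a\in\Q$. Restriction to the fibre shows that
$p_i(E_\varphi)=c_ix^i$ for $i<m$, and that
\[
p_i(E_\varphi)=c_ix^i+b_i\,t\,x^{i-m},\qquad m\le i\le N,
\]
for unique $b_i\in\Q$. We call $(a,b)=(a,b_m,\ldots,b_N)$ the
\emph{parameters} of $\varphi$.

For $f\in\Q[x,p]_N$, write $\partial_if=\partial f/\partial p_i$, and
let $f(c)$ denote the value at $x=1$, $p_i=c_i$. Since $t^2=0$ and
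$x^N=a\,tx^j$, Taylor expansion gives the characteristic number of
$(E_\varphi,x)$ associated to $f$ as
\begin{equation}\label{eq:functional}
\ell_c(f)(a,b):=a\,f(c)+\sum_{i=m}^Nb_i\,(\partial_if)(c).
\end{equation}
In particular, $a$ and $ac_i+b_i$ are the characteristic numbers of
$x^N$ and $p_ix^{N-i}$. Addition in $\pi_{4m}B\bDiff(M)$ corresponds to
fibre connected sum, under which characteristic numbers add. The
parameters thus define a linear map
\[
\Pi_M:\pi_{4m}B\bDiff(M)\otimes\Q\longrightarrow\Q^{j+2}.
\]

\begin{proposition}\label{prop:block}
The image of $\Pi_M$ is the hyperplane $\ker\ell_c(L_N)$.
\end{proposition}

\begin{proof}
The functional $\ell_c(L_N)$ is nonzero, as $b_N$ has coefficient
$h_N$. The ideal $(t)$ in \eqref{eq:ring} is isotropic and has half the
total dimension, so $\sig(E_\varphi)=0$. Hence the image lies in the
hyperplane. It suffices to show that the image contains all vectors of
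the hyperplane with $a=0$, and one vector with $a\ne0$.

We use the fibre sequence
\begin{equation}\label{eq:block-sequence}
\hAut(M)/\bDiff(M)\longrightarrow B\bDiff(M)\longrightarrow B\hAut(M).
\end{equation}
For $i\ge1$, the $i$th homotopy group of its fibre is the smooth
structure group $\mathcal S_\partial(M\times D^i)$; see
\cite[Section~17A]{Wal99}. With $K=4m$, the surgery exact sequence reads
\begin{equation}\label{eq:surgery}
\begin{aligned}
\mathcal S_\partial(M\times D^K)&\to[\Sigma^KM_+,G/O]\to L_{4N}(\Z)\\
&\to\mathcal S_\partial(M\times D^{K-1})\to[\Sigma^{K-1}M_+,G/O].
\end{aligned}
\end{equation}

First consider $a=0$, following \cite{KKRW21}. A normal invariant in
$[\Sigma^KM_+,G/O]$ determines a stable bundle $\xi$ over $S^K\times M$
with
\[
p(\xi)=1+\sum_{i=m}^N\beta_i\,t\,x^{i-m}.
\]
The coordinates $\beta_i$ identify $[\Sigma^KM_+,G/O]\otimes\Q$ with
$\Q^{j+1}$. Define $b_i$ by
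$p(M)p(\xi)=p(M)+\sum_ib_itx^{i-m}$; this is a unitriangular change of
coordinates. By the signature theorem, the surgery obstruction is
$\frac18\ell_c(L_N)(0,b)$. When it vanishes, the normal invariant
comes from $\mathcal S_\partial(M\times D^K)$. The associated block
bundle has total space homotopy equivalent to $S^K\times M$, with
stable tangent bundle $TM\oplus\xi$, and hence has parameters $(0,b)$.

It remains to realize some $a\ne0$. The second map in
\eqref{eq:surgery} is nonzero, since $h_N\ne0$, and so has finite
cokernel. The last group is finite, since $\Sigma^{K-1}M_+$ has reduced
cohomology only in odd degrees. Thus
$\mathcal S_\partial(M\times D^{K-1})$ is finite. By
\eqref{eq:block-sequence}, every element of
\[
\pi_KB\hAut(M)\cong\pi_KB\hAut(\HP^j)
\]
has a positive multiple which lifts to $\pi_KB\bDiff(M)$. As $m\le j+1$,
there is a quaternionic vector bundle of rank $j+1$ over $S^{4m}$ whose
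$m$th symplectic Pontryagin class is nonzero. By the projective bundle
formula, its projectivization has $a\ne0$ in \eqref{eq:ring}, and so do
all its pullbacks of positive degree. Since $a$ depends only on the
underlying fibration, a lift of one of these pullbacks has $a\ne0$.
\end{proof}

\section{From block bundles to smooth bundles}\label{sec:smooth}

For a compact manifold $W$, set
\[
X(W)=\hofib\bigl(B\Diff_\partial(W)\longrightarrow B\bDiff_\partial(W)\bigr).
\]
The obstruction to lifting a block bundle over $S^k$ to a smooth bundle
lies in $\pi_{k-1}X(W)$. In this section, we bound this group for our
fibres when $k\le\dim W$, and then identify the one obstruction which
occurs. We call a map \emph{rationally $r$-connected} if it is bijective
on $\pi_i\otimes\Q$ for $i<r$ and surjective for $i=r$.

\subsection{Stable concordances}

Let $C(W)$ be the group of diffeomorphisms of $W\times[0,1]$ which are
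the identity near $W\times\{0\}\cup\partial W\times[0,1]$, and let
$\mathcal C(W)$ be the homotopy colimit of the spaces $C(W\times D^q)$
under stabilization. The stable parametrized $h$-cobordism theorem and
Waldhausen's splitting \cite{WJR13} give natural equivalences
\begin{equation}\label{eq:waldhausen}
\mathcal C(W)\simeq\Omega^2\Wh(W),\qquad
A(Y)\simeq\Omega^\infty\Sigma^\infty Y_+\times\Wh(Y).
\end{equation}
Here $\Wh$ is the smooth Whitehead space, and $A$ is the algebraic
$K$-theory of spaces. The next lemma is a case of the classical rational
calculations of $A$; compare \cite{Bur86}.

\begin{lemma}\label{lem:stable}
Let $M\simeq\HP^j$. The inclusion of a disk $D=D^{4j}\subset M$ induces
an isomorphism $\pi_i\mathcal C(D)\otimes\Q\cong\pi_i\mathcal C(M)\otimes\Q$
for $i\le4j$.
\end{lemma}

\begin{proof}
For a simply connected space $Y$, there is an isomorphism
\[
\pi_i\bigl(A(Y),A(*)\bigr)\otimes\Q
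\cong\overline{HC}_{i-1}\bigl(C_*(\Omega Y;\Q)\bigr)
\]
with reduced cyclic homology \cite{Bur86,Goo86}. For $Y=\HP^\infty$, the
chain algebra is quasi-isomorphic to the exterior algebra on a generator
$u$ of degree $3$. Its reduced Connes complex is spanned by the tensors
$u^{\otimes r}$, $r\ge1$, of degree $4r-1$. The relative group above
therefore has dimension at most one if $i$ is a positive multiple of
$4$, and is zero otherwise. By \eqref{eq:waldhausen}, it is the direct
sum of $\widetilde H_i(\HP^\infty;\Q)$ and
$\pi_i(\Wh(\HP^\infty),\Wh(*))\otimes\Q$. The second summand must vanish,
so $\Wh(*)\to\Wh(\HP^\infty)$ is a rational equivalence.

The map $M\to\HP^\infty$ is $(4j+3)$-connected. The functor $A$
preserves $r$-connected maps for $r\ge2$, and hence so does its factor
$\Wh$. Consequently, $\Wh(*)\to\Wh(M)$ is a rational isomorphism on
homotopy groups in degrees at most $4j+2$. Looping twice proves the
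assertion.
\end{proof}

\subsection{Comparison with the disk}

For a compact submanifold $P\subset W$ meeting $\partial W$ transversely,
let $\CE(P,W)$ be the space of concordance embeddings. These are the
embeddings $P\times[0,1]\to W\times[0,1]$ which preserve the two ends
and agree with the inclusion near
$P\times\{0\}\cup(P\cap\partial W)\times[0,1]$.
We use the following two results.

\begin{theorem}[{Goodwillie--Krannich--Kupers \cite[Theorem~A]{GKK24}}]\label{thm:GKK}
Let $w=\dim W$. Suppose that $P$ is obtained from a collar on
$P\cap\partial W$ by attaching handles of index at most $p\le w-3$.
Then the stabilization map
\[
\CE(P,W)\longrightarrow\CE(P\times D^1,W\times D^1)
\]
is $(2w-p-5)$-connected.
\end{theorem}

\begin{theorem}[{Kupers--Randal-Williams \cite{KRW25}}]\label{thm:KRW}
Let $d\ge10$ be even. Then $\pi_iB\Diff_\partial(D^d)\otimes\Q$ is zero
for $2\le i\le d-2$, and is one-dimensional for $i=d-1$.
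\end{theorem}

The calculation in \cite{KRW25} is complete in degrees at most $2d-10$,
which explains the assumption on $d$.

\begin{proposition}\label{prop:obstruction}
Let $M\simeq\HP^j$ and $\varepsilon\in\{0,2\}$, and suppose that
$d=4j+\varepsilon\ge10$. Then $\pi_iX(M\times D^\varepsilon)\otimes\Q$ is
zero for $i\le d-2$, and has dimension at most one for $i=d-1$.
\end{proposition}

\begin{proof}
By Smale's theorem \cite{Sma62}, $M$ has a handle decomposition with
handles of index $0,4,\ldots,4j$. Let $D$ be the $0$-handle. The dual
decomposition builds $P=M\setminus\operatorname{int}D$ from handles of
index at most $4j-4$. For $q\ge\varepsilon$, write $M_q$, $D_q$ and $P_q$
for the products of $M$, $D$ and $P$ with $D^q$. These manifolds have
dimension $w=4j+q\ge d$, and $P_q$ is built from a collar on
$P\times\partial D^q$ by handles of index at most $w-4$.

Isotopy extension gives fibre sequences
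\[
C(D_q)\longrightarrow C(M_q)\longrightarrow\CE(P_q,M_q),
\]
compatible with stabilization \cite{GKK24}. The first two spaces are
connected by Cerf's theorem \cite{Cer70}. By Theorem~\ref{thm:GKK} with
$p=w-4$, the stabilization map of the third space is $(w-1)$-connected.
Passing to the colimit and applying Lemma~\ref{lem:stable}, we obtain
\[
\pi_i\CE(P_q,M_q)\otimes\Q
\cong\pi_i\bigl(\mathcal C(M),\mathcal C(D)\bigr)\otimes\Q=0,
\qquad 1\le i\le d-2,
\]
since $d-2\le w-2$ and $d-2\le4j$. Therefore
\begin{equation}\label{eq:BC}
BC(D_q)\longrightarrow BC(M_q)
\quad\text{is rationally $(d-1)$-connected for all }q\ge\varepsilon .
\end{equation}

We now compare the spaces $X$. Restricting a concordance of $W$ to its
free end gives a fibre sequence
$\Diff_\partial(W\times[0,1])\to C(W)\to\Diff_\partial(W)$. There is an
analogous sequence for block diffeomorphisms, whose middle term is
contractible. Their quotient is the fibre sequence
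\begin{equation}\label{eq:hatcher}
X(W\times[0,1])\longrightarrow BC(W)\longrightarrow X(W)
\end{equation}
which underlies Hatcher's spectral sequence \cite[Section~2]{Hat78}.
It is natural for codimension zero inclusions. The spaces $X(W)$ are
connected, so \eqref{eq:hatcher} and Cerf's theorem show that $X(D_q)$
and $X(M_q)$ are simply connected.

We claim that $X(D_q)\to X(M_q)$ is rationally $r$-connected for all
$q\ge\varepsilon$ and $1\le r\le d-1$. This holds for $r=1$. If it holds
for $r-1$ and all $q$, compare the sequences \eqref{eq:hatcher} for
$W=D_q$ and $W=M_q$. The map of fibres is rationally $(r-1)$-connected,
and the map of total spaces is rationally $r$-connected by
\eqref{eq:BC}. The five lemma gives the claim for $r$.

In particular,
$\pi_iX(D^d)\otimes\Q\to\pi_iX(M\times D^\varepsilon)\otimes\Q$ is
surjective for $i\le d-1$. The homotopy groups of
$B\bDiff_\partial(D^d)$ are groups of homotopy spheres, hence finite
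\cite{KM63}. Thus
$\pi_iX(D^d)\otimes\Q\cong\pi_iB\Diff_\partial(D^d)\otimes\Q$ for
$i\ge2$, and Theorem~\ref{thm:KRW} finishes the proof.
\end{proof}

\subsection{The fixed-rank relation}

Let $\pi:E\to S^{2N}$ be a smooth oriented bundle with closed fibre of
dimension $2N$. The vertical tangent bundle has rank $2N$ and is stably
isomorphic to $TE$. Its Euler class $e$ therefore satisfies
\begin{equation}\label{eq:fixed-rank}
p_N(E)=e^2 .
\end{equation}
The failure of this relation for topological Euclidean bundles,
discovered by Weiss \cite{Wei21}, is the source of the nonzero group in
Theorem~\ref{thm:KRW}. For our purposes a dimension count will suffice.

Suppose that the rational cohomology of the fibre is concentrated in
even degrees. Then $H^*(E;\Q)$ is free over $H^*(S^{2N};\Q)$. Let
$(y_i)$ and $(y_i^\vee)$ be dual bases for the pairing
$(y,y')\mapsto\pi_!(yy')$. The diagonal of $E\times_{S^{2N}}E$ is
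Poincar\'e dual to $\sum_iy_i\otimes y_i^\vee$, and its normal bundle is
the vertical tangent bundle. Restricting to the diagonal gives the
standard formula
\begin{equation}\label{eq:euler}
e=\sum_iy_iy_i^\vee .
\end{equation}

\begin{lemma}\label{lem:euler}
Let $t$ be the pullback of the generator of $H^{2N}(S^{2N};\Z)$.
\begin{enumerate}
\item[(i)] If $H^*(E;\Q)=\Q[t,y]/(t^2,\,y^{r+1}-aty)$ with $|y|$ even,
$r|y|=2N$ and $\pi_!(y^r)=1$, then
$\langle p_N(E),[E]\rangle=(r^2-1)a$.
\item[(ii)] If $H^*(E;\Q)=\Q[t,s,x]/(t^2,\,s^2,\,x^{j+1}-ats)$ with
$|s|=2$, $|x|=4$, $N=2j+1$ and $\pi_!(sx^j)=1$, then
$\langle p_N(E),[E]\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the only nonzero values of $\pi_!(y^i)$ with $i\le2r$ are
$\pi_!(y^r)=1$ and possibly $\pi_!(y^{2r})=at$. The basis dual to
$1,y,\ldots,y^r$ is thus $y^r-at,\,y^{r-1},\ldots,1$. By
\eqref{eq:euler}, we have $e=(r+1)y^r-at$, and hence
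\[
\langle e^2,[E]\rangle=(r+1)^2a-2(r+1)a=(r^2-1)a .
\]
In (ii), the classes $x^i$ and $sx^{j-i}$, $0\le i\le j$, form a basis
in which they are dual to each other. Hence $e=2(j+1)sx^j$ and $e^2=0$.
Both assertions now follow from \eqref{eq:fixed-rank}.
\end{proof}

\medskip

We will use the block bundles of Section~\ref{sec:block} in three cases.
In each of them, the smooth bundles have base dimension
$k=4m-\varepsilon$ and fibre dimension $d=4j+\varepsilon\ge10$.
\[
\begin{array}{cccccc}
\toprule
\text{case}&(j,m)&\varepsilon&k&\text{fibre}&\kappa\\
\midrule
\text{I}&2\le m<j&0&4m<d&M&\\
\text{II}&m=j\ge3&0&2N=d&M&j^2-1\\
\text{III}&m=j+1\ge3&2&2N=d&M\times S^2&0\\
\bottomrule
\end{array}
\]
Consider the map
\begin{equation}\label{eq:lift}
\pi_kB\Diff_\partial(M\times D^\varepsilon)\longrightarrow
\pi_kB\bDiff_\partial(M\times D^\varepsilon)=\pi_{4m}B\bDiff(M),
\end{equation}
where the equality comes from $D^\varepsilon\times D^{k-1}\cong D^{4m-1}$.
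In cases I and II, the total space $E_\varphi$ of an element in its image
is a smooth $M$-bundle over $S^k$.

In case III, such an element comes from a smooth bundle with fibre
$M\times D^2$ and trivialized boundary. Gluing on the trivial
$M\times D^2$-bundle gives a smooth bundle $E'_\varphi\to S^k$ with fibre
$M\times S^2$. The manifold $E'_\varphi$ is obtained from
$M\times S^2\times S^k$ by cutting along $M\times D^{4m-1}$ and regluing
by $\varphi$. It is therefore the fibre connected sum of this product
with $E_\varphi$, and is bordant to $E_\varphi$. Up to homotopy, it is the
pullback of the fibration $E_\varphi\to S^{4m}$ along the collapse map
$S^2\times S^k\to S^{4m}$. Its cohomology ring is thus the one in
Lemma~\ref{lem:euler}(ii).

Let $U_M\subset\Q^{j+2}$ be the span of the parameters of the elements in
the image of \eqref{eq:lift}.

\begin{proposition}\label{prop:smooth}
Let $M\simeq\HP^j$ have Pontryagin vector $c\in Z_0$. Then
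\[
U_M=\begin{cases}
\ker\ell_c(L_N)&\text{in case \textup{I}},\\
\ker\ell_c(L_N)\cap\{b_N=\kappa a\}&\text{in cases \textup{II} and \textup{III}}.
\end{cases}
\]
\end{proposition}

\begin{proof}
The cokernel of \eqref{eq:lift} embeds in
$\pi_{k-1}X(M\times D^\varepsilon)$. By Propositions~\ref{prop:block} and
\ref{prop:obstruction}, the subspace $U_M\subset\ker\ell_c(L_N)$ has
codimension zero in case I, and at most one in the other cases.

In cases II and III, we have $b_N=\langle p_N(E_\varphi),[E_\varphi]\rangle$,
so $U_M$ satisfies $b_N=\kappa a$ by Lemma~\ref{lem:euler}. Moreover,
$m\le N-1$, and the coefficient of $b_{N-1}$ in $\ell_c(L_N)$ is a nonzero
multiple of $c_1\ne0$. The functionals $\ell_c(L_N)$ and $b_N-\kappa a$
are therefore linearly independent. Their common kernel contains $U_M$
and has codimension one in $\ker\ell_c(L_N)$, so it equals $U_M$.
\end{proof}

\section{Characteristic numbers of the smooth families}\label{sec:numbers}

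We now let the fibre vary, and determine which characteristic numbers
vanish on all the smooth bundles of Proposition~\ref{prop:smooth}.

\subsection{Spheres below half the dimension}

\begin{proposition}\label{prop:below}
Let $2\le m<j$ and $N=j+m$. The pairs $(E,x)$, where $E\to S^{4m}$ is a
smooth bundle with fibre homotopy equivalent to $\HP^j$, span the kernel
of the signature in $\Omega_{4N}^{SO}(K(\Z,4))\otimes\Q$.
\end{proposition}

\begin{proof}
Suppose that $f\in\Q[x,p]_N$ vanishes on all these pairs. We must show
that $f$ is a multiple of $L_N$. After subtracting such a multiple, we
may assume that the coefficient of $p_N$ in $f$ is zero.

For $c\in Z_0$, Proposition~\ref{prop:smooth} shows that $\ell_c(f)$ is a
multiple of $\ell_c(L_N)$. The coefficients of $b_N$ in these functionals
are $0$ and $h_N$, so $\ell_c(f)=0$. By \eqref{eq:functional} and
Lemma~\ref{lem:dense},
\begin{equation}\label{eq:vanishing}
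f(c)=0,\qquad(\partial_if)(c)=0
\qquad\text{for }c\in Z,\ m\le i\le N.
\end{equation}
Since $N<2j$, a monomial of $f$ contains at most one factor $p_i$ with
$i\ge j$. Thus
\[
f|_{x=1}=f_0+\sum_{i=j}^Np_if_i,
\qquad f_0,f_j,\ldots,f_N\in\Q[p_1,\ldots,p_{j-1}].
\]
The projection $Z\to\R^{j-1}$ is surjective. The second equation in
\eqref{eq:vanishing} therefore gives $f_i=0$ for $i\ge j$, and the first
then gives $f_0=0$. As $f$ is homogeneous, it follows that $f=0$.
\end{proof}

\subsection{Spheres of half the dimension}

At $k=2N$ we need one homogeneous bundle in addition. Choose a complex
vector bundle $V\to S^{2N}$ of rank $N+1$ with $c_N(V)=-at\ne0$, and let
$P_N\to S^{2N}$ be its bundle of lines, with fibre $\CP^N$.

\begin{lemma}\label{lem:homogeneous}
For $N\ge2$, the Pontryagin number $p_N$ of $P_N$ is nonzero. If $N=2j$
with $j$ odd, then the Pontryagin number $L_j^2$ of $P_N$ is nonzero.
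\end{lemma}

\begin{proof}
Let $y=c_1(\mathcal O(1))$. The vertical tangent bundle $T$ satisfies
$T\oplus\C\cong V\otimes\mathcal O(1)$. Hence
\[
c(T)=(1+y)^{N+1}-at(1+y),\qquad y^{N+1}=aty .
\]
Lemma~\ref{lem:euler}(i) gives
$\langle p_N,[P_N]\rangle=(N^2-1)a\ne0$.

Now let $N=2j$ with $j$ odd. In cohomological degrees at most $4j$, we
have
\[
\sum_i(-1)^ip_i(T)=c(T)c(\overline T)=(1-y^2)^{N+1}-2at .
\]
The classes $p_1,\ldots,p_{j-1}$ are thus given by the same expressions
as for $\CP^{2j}$, while $p_j$ has the additional term $2at$. Since
$\sig(\CP^{2j})=1$, we obtain $L_j(T)=y^{2j}+2h_jat$. It follows that
\[
\langle L_j(T)^2,[P_N]\rangle=(1+4h_j)a\ne0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:half}
Let $N\ge5$ and $N\not\equiv3\pmod4$. If $f\in\Q[p]_N$ vanishes on
$\Fib_{4N,2N}$, then $f$ is a multiple of $L_N$.
\end{proposition}

\begin{proof}
Put $j=\lfloor N/2\rfloor$ and $m=N-j$. We are in case II if $N$ is even,
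and in case III with $j$ even if $N$ is odd. Write
\[
f=\alpha L_N+\beta p_N+g,
\]
where $\alpha,\beta\in\Q$ and $g$ contains neither $p_N$ nor
$p_1p_{N-1}$. Then $\partial_Ng=\partial_{N-1}g=0$.

Let $c\in Z_0$. By Proposition~\ref{prop:smooth}, there are numbers
$\alpha_c,\beta_c$ such that
\[
\alpha\,\ell_c(L_N)+\beta\,b_N+\ell_c(g)=\ell_c(f)
=\alpha_c\,\ell_c(L_N)+\beta_c\,(b_N-\kappa a).
\]
Comparing the coefficients of $b_{N-1}$ gives $\alpha_c=\alpha$, and
comparing those of $b_N$ then gives $\beta_c=\beta$. Thus
$\ell_c(g)=-\beta\kappa a$. By Lemma~\ref{lem:dense},
\begin{equation}\label{eq:g}
g(c)=-\beta\kappa,\qquad(\partial_ig)(c)=0
\qquad\text{for }c\in Z,\ m\le i\le N .
\end{equation}

\medskip

Suppose first that $N=2j$, so that $m=j$ and $\kappa=j^2-1\ne0$. For
$i>j$, the polynomial $\partial_ig$ has weight less than $j$. It involves
only $p_1,\ldots,p_{j-1}$, and so is zero by \eqref{eq:g}. Hence
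$g\in\Q[p_1,\ldots,p_j]$. Using $L_j$ as a generator in place of $p_j$,
we write
\[
g=\gamma L_j^2+g_1L_j+g_0,
\]
where $\gamma\in\Q$ and $g_1,g_0\in\Q[p_1,\ldots,p_{j-1}]$ are homogeneous
of weights $j$ and $2j$. On $Z$ we have
$0=\partial_jg=h_j(2\gamma\sigma+g_1)$. Thus $g_1$ is constant on
$\R^{j-1}$. As it has positive weight, it is zero, and $\gamma\sigma=0$.
The first equation in \eqref{eq:g} now says that $g_0=-\beta\kappa$ on
$\R^{j-1}$. For the same reason, $g_0=0$ and $\beta=0$. We conclude that
\[
f=\alpha L_N+\gamma L_j^2,\qquad\gamma\sigma=0 .
\]
If $j$ is even, then $\sigma=1$ and $\gamma=0$. If $j$ is odd, evaluation
on $P_N$ gives $\gamma=0$ by Lemma~\ref{lem:homogeneous}.

\medskip

Suppose next that $N=2j+1$ with $j$ even, so that $m=j+1$, $\kappa=0$ and
$Z=\{L_j=1\}$. A weighted homogeneous polynomial in $p_1,\ldots,p_j$ which
vanishes on $Z$ vanishes, by scaling, on the open set $\{L_j>0\}$, and is
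therefore zero. For $i>j$, this applies to $\partial_ig$, which has weight
at most $j$. Hence $g\in\Q[p_1,\ldots,p_j]$, and the same argument gives
$g=0$. Thus $f=\alpha L_N+\beta p_N$, and evaluation on $P_N$ gives
$\beta=0$.
\end{proof}

When $N\equiv3\pmod4$, the integer $j$ is odd and $Z$ is the cone
$\{L_j=0\}$. All multiples of $L_j$ then vanish on the bundles of
case III. This is the reason for the congruence condition in
Theorem~\ref{thm:A}.

\subsection{Proof of Theorem A}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $n=4N$ with $N\ge5$. If $N\not\equiv3\pmod4$,
Proposition~\ref{prop:half} and duality show that \eqref{eq:inclusion} is
an equality for $k=2N$. If $N\equiv3\pmod4$, apply
Proposition~\ref{prop:below} with $m=(N-1)/2$ and $j=(N+1)/2$, and forget
the class $x$. This gives equality for $k=2N-2$. In both cases,
Lemma~\ref{lem:base} extends the equality to all smaller $k\ge1$.

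Let $k>2N$. The tangent bundle of a $4N$-dimensional bundle over $S^k$ is
stably isomorphic to the vertical tangent bundle, which has rank less than
$2N$. The Pontryagin number $p_N$ therefore vanishes on $\Fib_{n,k}$.
Since $L_N$ contains the monomial $p_1p_{N-1}$, the numbers $p_N$ and
$L_N$ are linearly independent. Hence \eqref{eq:inclusion} is a proper
inclusion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:psc}]
A bundle over $S^k$ has signature zero. If it has fibrewise positive
scalar curvature, shrinking the fibres gives a metric of positive scalar
curvature on the total space. When the latter is Spin, its $\Ahat$-genus
vanishes by the Lichnerowicz formula.

For the converse, we use the transfer
\[
\Psi:\Omega_{n-8}^{\Spin}(B\Sp(1))\longrightarrow\Omega_n^{\Spin},
\qquad
[B,\Lambda]\longmapsto
[\mathbb P_{\mathbb H}(\underline{\mathbb H}^2\oplus\Lambda)].
\]
Its rational image is the kernel of the $\Ahat$-genus; see \cite{KS93} and
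\cite[Section~3.2]{Li26}. It preserves the signature by \cite{CHS57}.
A class with vanishing signature and $\Ahat$-genus is therefore rationally
of the form $\Psi(z)$ with $\sig(z)=0$.

Put $N=(n-8)/4\ge5$, $m=\lfloor(N-1)/2\rfloor$ and $j=N-m$. Then
$2\le m<j$ and $4m\ge n/2-8\ge k$. The total spaces $E$ in
Proposition~\ref{prop:below} are $3$-connected, hence Spin.

The homotopy fibre of $c_2:B\Sp(1)\to K(\Z,4)$ has finite homotopy groups.
Every reduced cohomology class of $K(\Z,4)$ with finite coefficients is
killed by pullback along multiplication by some positive integer.
Induction over the Moore--Postnikov tower of $c_2$ thus gives an integer
$r\ge1$, depending only on $n$, such that each $E$ carries a quaternionic
line bundle $\Lambda$ with $c_2(\Lambda)=rx$. Both $c_2$ and multiplication
by $r$ are rational equivalences. By Proposition~\ref{prop:below}, the
pairs $(E,\Lambda)$ span the kernel of the signature in
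$\Omega_{n-8}^{\Spin}(B\Sp(1))\otimes\Q$.

If $k<4m$, apply Lemma~\ref{lem:base} with $B=S^k$; its construction
preserves Spin structures in this case. A positive multiple of $z$ is then
represented by a pair $(E',\Lambda')$ in which $E'$ fibres over $S^k$. The
fibres of
\[
\mathbb P_{\mathbb H}(\underline{\mathbb H}^2\oplus\Lambda')
\longrightarrow E'\longrightarrow S^k
\]
are $\HP^2$-bundles whose structure group acts isometrically. A connection
metric with sufficiently small $\HP^2$ has positive scalar curvature on all
of them, by compactness and the O'Neill formula. A further positive
multiple removes any torsion difference in Spin bordism.
\end{proof}

\begin{thebibliography}{KKRW21}

\bibitem[BB18]{BB18}
A. Berglund and J. Bergstr\"om,
\emph{Hirzebruch $L$-polynomials and multiple zeta values},
Math. Ann. \textbf{372} (2018), 125--137.

\bibitem[Bur66]{Bur66}
R. O. Burdick,
\emph{Oriented manifolds fibered over the circle},
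Proc. Amer. Math. Soc. \textbf{17} (1966), 449--452.

\bibitem[Bur86]{Bur86}
D. Burghelea,
\emph{Cyclic homology and the algebraic $K$-theory of spaces. I},
in \emph{Applications of Algebraic $K$-Theory to Algebraic Geometry and
Number Theory}, Contemp. Math., vol.~55, Amer. Math. Soc., Providence, RI,
1986, pp.~89--115.

\bibitem[Cer70]{Cer70}
J. Cerf,
\emph{La stratification naturelle des espaces de fonctions
diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{39} (1970), 5--173.

\bibitem[CHS57]{CHS57}
S. S. Chern, F. Hirzebruch, and J.-P. Serre,
\emph{On the index of a fibered manifold},
Proc. Amer. Math. Soc. \textbf{8} (1957), 587--596.

\bibitem[CF65]{CF65}
P. E. Conner and E. E. Floyd,
\emph{Fibring within a cobordism class},
Michigan Math. J. \textbf{12} (1965), 33--47.

\bibitem[Fre25]{Fre25}
G. Frenck,
\emph{Characteristic numbers of manifold bundles over spheres and positive
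curvature via block bundles},
with an appendix by G. Frenck and J. Reinhold,
Forum Math. Sigma \textbf{13} (2025), e138.

\bibitem[Goo86]{Goo86}
T. G. Goodwillie,
\emph{Relative algebraic $K$-theory and cyclic homology},
Ann. of Math. (2) \textbf{124} (1986), 347--402.

\bibitem[GKK24]{GKK24}
T. Goodwillie, M. Krannich, and A. Kupers,
\emph{Stability of concordance embeddings},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{154} (2024), 1713--1748.

\bibitem[Hat78]{Hat78}
A. E. Hatcher,
\emph{Concordance spaces, higher simple-homotopy theory, and applications},
in \emph{Algebraic and Geometric Topology}, Proc. Sympos. Pure Math.,
vol.~32, part~1, Amer. Math. Soc., Providence, RI, 1978, pp.~3--21.

\bibitem[Kah84]{Kah84}
S. M. Kahn,
\emph{Oriented manifolds that fiber over $S^4$},
Trans. Amer. Math. Soc. \textbf{286} (1984), 839--850.

\bibitem[KM63]{KM63}
M. A. Kervaire and J. W. Milnor,
\emph{Groups of homotopy spheres. I},
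Ann. of Math. (2) \textbf{77} (1963), 504--537.

\bibitem[KKRW21]{KKRW21}
M. Krannich, A. Kupers, and O. Randal-Williams,
\emph{An $\HP^2$-bundle over $S^4$ with nontrivial $\Ahat$-genus},
C. R. Math. Acad. Sci. Paris \textbf{359} (2021), 149--154.

\bibitem[KS93]{KS93}
M. Kreck and S. Stolz,
\emph{$\mathrm{HP}^2$-bundles and elliptic homology},
Acta Math. \textbf{171} (1993), 231--261.

\bibitem[KRW25]{KRW25}
A. Kupers and O. Randal-Williams,
\emph{On diffeomorphisms of even-dimensional discs},
J. Amer. Math. Soc. \textbf{38} (2025), 63--178.

\bibitem[Li26]{Li26}
Y. Li,
\emph{Cayley plane bundles, fibrewise positive scalar curvature, and the
Witten genus},
arXiv:2611.37920 (2026).

\bibitem[Neu71]{Neu71}
W. D. Neumann,
\emph{Fibering over the circle within a cobordism class},
Math. Ann. \textbf{192} (1971), 191--192.

\bibitem[Sma62]{Sma62}
S. Smale,
\emph{On the structure of manifolds},
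Amer. J. Math. \textbf{84} (1962), 387--399.

\bibitem[Sto73]{Sto73}
R. E. Stong,
\emph{On fibering of cobordism classes},
Trans. Amer. Math. Soc. \textbf{178} (1973), 431--447.

\bibitem[WJR13]{WJR13}
F. Waldhausen, B. Jahren, and J. Rognes,
\emph{Spaces of PL Manifolds and Categories of Simple Maps},
Ann. of Math. Stud., vol.~186, Princeton University Press, Princeton, NJ,
2013.

\bibitem[Wal99]{Wal99}
C. T. C. Wall,
\emph{Surgery on Compact Manifolds}, second edition,
Math. Surveys Monogr., vol.~69, Amer. Math. Soc., Providence, RI, 1999.

\bibitem[Wei21]{Wei21}
M. Weiss,
\emph{Rational Pontryagin classes of Euclidean fiber bundles},
Geom. Topol. \textbf{25} (2021), 3351--3424.

\end{thebibliography}
\end{document}
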